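\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Optimal suppression of arbitrarily correlated dephasing
in a quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Storage of one qubit in $n=2k+1$ physical qubits is studied for
Gaussian dephasing with arbitrary correlations in space and time,
including the qubit-qubit interaction and back-action produced by
a quantum bath. Let $P\le1$ be the mean noise strength per qubit
and per cycle of ideal error correction. We prove for all $k$ that
the error of the best code in the worst environment is
$[c\min(nP,\sqrt P)]^{k+1}$ per cycle, with $c$ between two
absolute constants. Weak noise can thus always be suppressed
exponentially, and worst-case correlations cost asymptotically a
factor of two in the number of qubits. For classical noise of any
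strength, exponential suppression is obtained by adding spectator
qubits to the majority code.
\end{abstract}

\maketitle

Qubits of a solid-state register share their environment, so their
phase errors are correlated. Such correlations have been measured
in qubit arrays~\cite{rojas} and can have a long
range~\cite{diffuson}. Averin and Fazio~\cite{af} analyzed their
effect on the majority code of $2k+1$ Josephson qubits. They found
the leading-order dephasing rate of the encoded qubit in correlated
noise for $k=1,2$, and showed that it falls exponentially with $k$
if the noise is uncorrelated. The question is how much of this
exponential suppression survives in general.

Existing answers depend on the form of the correlations. Threshold
theorems, which also allow for faulty gates, assume summable
couplings~\cite{akp} or a bath correlation function that is
absolutely integrable over space and time~\cite{np}; see
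also~\cite{novais}. Without such decay, standard codes lose much of
their efficiency, and their error can saturate as the register
grows~\cite{klesse,hutter,clader,rojas}. One remedy is to adapt the
encoding to the noise~\cite{layden,rajmohan}. Uniform collective
dephasing is removed by decoherence-free subspaces~\cite{dfs}, which
can be combined with an outer code by doubling the number of
qubits~\cite{ouyang}. Closest to the present work are the codes of
Layden, Chen and Cappellaro~\cite{layden} for a single common
fluctuator. These authors also suggested that, for general
correlations, stronger noise modes could be corrected to higher
order than weaker ones.

In this work we turn that suggestion into a bound valid for every
pattern of correlations, and prove that in the worst case no code
does better, apart from a constant in the base of the exponential.
The treatment is nonperturbative, and the bath is never reset.
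We are not aware of an earlier proof of exponential suppression
that places no condition on the off-diagonal part of the noise
covariance, or of a matching bound over all codes. As in
Ref.~\cite{af}, the noise is pure dephasing, and the correction
steps are taken to be instantaneous and ideal.

The register has $n=2k+1$ qubits, and its Hamiltonian in the
interaction representation is
\begin{equation}
H(\tau)=\sum_{j=1}^n\sigma_z^{(j)}\xi_j(\tau).
\label{ham}
\end{equation}
The forces $\xi_j$ are linear in the bath oscillators, so their
commutators are $c$-numbers. The bath starts in a stationary
zero-mean Gaussian state, e.g., a thermal one, uncorrelated with the
qubits. We include classical noise as the case of vanishing
commutators. Time is divided into cycles of length $T$, and
$\varphi^{(t)}_j$ is the integral of $\xi_j$ over cycle $t$.
Fluctuations and response of the bath are described by the real
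$n\times n$ matrices
\begin{align}
C_{jj'}&=\tfrac12\langle\{\varphi^{(t)}_j,\varphi^{(t)}_{j'}\}\rangle,
\nonumber\\
(K_s)_{jj'}&=-i\int_{sT}^{(s+1)T}\!\!\!d\tau
\int_0^{\min(\tau,T)}\!\!\!d\tau'\,[\xi_j(\tau),\xi_{j'}(\tau')],
\nonumber
\end{align}
where $s=0,1,\dots$. Label the $\sigma_z$ basis states by
$z\in\{\pm1\}^n$. The Magnus expansion terminates at second order,
so in cycle $t$ the state $z$ acts on the bath by
\begin{equation}
U_t(z)=\exp\big(-iz\cdot\varphi^{(t)}-\tfrac i2 z\cdot K_0z\big).
\label{U}
\end{equation}
The second term is the bath-induced qubit-qubit interaction. The
diagonal of $K_0$ gives only an overall phase, and we set it to
zero. The matrices with $s\ge1$ describe back-action: conjugation
by $U_{t-s}(z)$ shifts $\varphi^{(t)}$ by $K_sz$.

We collect these effects in one positive semidefinite matrix,
\begin{equation}
N=2C+4\sum_{s\ge0}K_sK_s^{\sf T}+|K_0|+|K_0^{\sf T}|,
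\label{N}
\end{equation}
where $|K|=(K^{\sf T}K)^{1/2}$, and say that the noise has strength
at most $P$ if $\tr N\le nP$. For classical noise, $\tr N/n$ is the
register average of $2\langle\varphi_j^2\rangle$. This is the
single-qubit quantity $P(T)$ of Ref.~\cite{af}, equal to $\Gamma T$
for white noise with dephasing rate $\Gamma$, and it does not depend
on the correlations. A quantum bath adds at most $2\kappa+4\kappa^2$,
where $\kappa^2=n^{-1}\sum_{s,j,j'}(K_s)_{jj'}^2$ is the mean-square
phase that a qubit receives, through the bath, from a register in
random basis states.

A scheme encodes a qubit into the register at the start of each
cycle and decodes it at the end. Both steps are arbitrary quantum
operations that do not touch the bath. They may share random numbers
and may be designed for the given environment, but all quantum
information is kept in the register during the cycle. The error per
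cycle is the smallest $p$ such that, for every $M$, the entanglement
infidelity after $M$ cycles is at most $Mp$. The encoded dephasing
rate of Ref.~\cite{af} corresponds to $2p/T$. Let $p_k(P)$ be the
infimum of $p$ over schemes, maximized over all environments of
strength at most $P$. Our main result is that for all $k\ge0$ and
$0<P\le1$,
\begin{equation}
\begin{gathered}
(10^{-6}x)^{k+1}\le p_k(P)\le(10^{4}x)^{k+1},\\
x=\min(nP,\sqrt P\,).
\end{gathered}
\label{main}
\end{equation}
The constants are not optimized. For comparison, the leading-order
result for uncorrelated noise is
$p=\binom{2k+1}{k}(P/2)^{k+1}$~\cite{af}.

To derive the upper bound, we use the following encoding, which is
that of Ref.~\cite{layden} and is related to the convexity argument
of Ref.~\cite{klv}. Identify diagonal operators with functions of
$z$. Let $\mathcal E$ be a space of such functions containing the
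constants, and let $\mathcal W$ contain all products $\bar FF'$ with
$F,F'\in\mathcal E$. Given a real function $f\ne0$ orthogonal to
$\mathcal W$, put $\mu(z)=|f(z)|/\sum_{z'}|f(z')|$ and
\begin{equation}
V|0\rangle=\sum_{f>0}\sqrt{2\mu(z)}\,|z\rangle,\quad
V|1\rangle=\sum_{f<0}\sqrt{2\mu(z)}\,|z\rangle .
\label{code}
\end{equation}
These states have disjoint supports and equal expectation values on
$\mathcal W$. By the Knill-Laflamme theorem~\cite{kl}, there is a
decoder with Kraus operators $R_\alpha$ such that $R_\alpha FV$ is a
multiple of the identity for all $F\in\mathcal E$. The majority code
is the case in which $\mathcal E$ consists of the polynomials of
degree at most $k$ and $f=\prod_jz_j$. Our codes will satisfy
$\mu(-z)=\mu(z)\le2^{1-n}$. For every real vector $v$ this implies
\begin{align}
\sum_z\mu(z)e^{v\cdot z}&=1+\sum_z\mu(z)[\cosh(v\cdot z)-1]\nonumber\\
&\le1+2(e^{v^2/2}-1)\le e^{v^2}.
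\label{sub}
\end{align}

To make the errors of different cycles add, we apply a uniformly
random Pauli operator before each encoding and undo it after
decoding~\cite{twirl}. Expand
$R_\alpha U_tV=\sum_c\sigma_c\otimes W_{\alpha c}$ in the Pauli
matrices of the stored qubit, with $\sigma_0=1$. The average over
the random operator removes the cross terms between different $c$.
Each cycle then applies an error $\sigma_c$, where $c$ is the outcome
of a measurement on the bath with Kraus operators $W_{\alpha c}$.
The final infidelity is therefore at most $\sum_tp^{(t)}$, where
$p^{(t)}$ is the probability of $c\ne0$ in cycle $t$. This equals the
one-cycle infidelity in the bath state averaged over earlier
outcomes. That state is the one produced by maximally mixed inputs.
It results from applying $U_{t-1}(z_{t-1})\cdots U_1(z_1)$ to the
initial state, with the $z$'s drawn independently from $\mu$.
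Gaussian averaging and Eq.~(\ref{sub}) give in this state
\begin{equation}
\langle e^{2v\cdot\varphi^{(t)}}\rangle\le
\exp\Big(2v\cdot Cv+4\sum_{s\ge1}|K_s^{\sf T}v|^2\Big).
\label{mgf}
\end{equation}

For a $2\times2$ matrix $G$, write $G^\circ$ for its traceless part
and $\|G\|_2^2=\frac12\tr G^\dagger G$. The entanglement infidelity
of a qubit channel is the sum of $\|G^\circ\|_2^2$ over its Kraus
operators. Let $|b\rangle$ purify the averaged bath state, and let
$\Psi(z)=U_t(z)|b\rangle$. The components of $\Psi$ in a bath basis
are Kraus operators of the noise. Suppose that $\Psi=\Psi_<+\Psi_>$,
with all components of $\Psi_<$ in $\mathcal E$. Only $\Psi_>$
contributes to the traceless parts after decoding, so
\begin{equation}
p^{(t)}\le\sum_z\mu(z)\|\Psi_>(z)\|^2 .
\label{rem}
\end{equation}

We find a good splitting by continuing $\Psi$ to an entire function
of $\zeta=r+iv\in\mathbb C^n$. Within one cycle,
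$[\varphi_j,\varphi_{j'}]=i(K_0-K_0^{\sf T})_{jj'}$, and the
Baker-Hausdorff formula gives
\begin{equation}
U_t(\zeta)^\dagger U_t(\zeta)=\exp[2v\cdot(\varphi^{(t)}+K_0r)].
\label{UU}
\end{equation}
Choose any real positive definite matrix $A\ge4N$. Let $r$ and $v$
be independent zero-mean Gaussian vectors with covariances $1+A^{-1}$
and $A^{-1}$. By Eqs.~(\ref{mgf}) and (\ref{UU}), the average of
$\|\Psi(\zeta)\|^2$ over $r$ is at most $e^{v\cdot Qv}$, where
\[
Q=2C+4\sum_{s\ge0}K_sK_s^{\sf T}+2K_0A^{-1}K_0^{\sf T}.
\]
The singular value decomposition gives
$K_0=|K_0^{\sf T}|^{1/2}O|K_0|^{1/2}$ with $O$ orthogonal. Since
$A\ge4|K_0|$, it follows that
$K_0A^{-1}K_0^{\sf T}\le|K_0^{\sf T}|/4$. Hence $Q\le N\le A/4$, and
the average over $v$ yields
\begin{equation}
\mathbb E\,\|\Psi(\zeta)\|^2\le2^{n/2}.
\label{norm}
\end{equation}

Let $a_i$ be the eigenvalues of $A$, and $y_i$ the coordinates of
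$\zeta$ in an orthonormal eigenbasis. We call the $y_i$ modes, and
give them the weights
\begin{equation}
w_i=\ln(1+2/a_i).
\label{w}
\end{equation}
Define Hermite polynomials by
$e^{\lambda y-\lambda^2/2}=\sum_l\lambda^lh_l(y)/\sqrt{l!}$, and let
$h_m=\prod_ih_{m_i}(y_i)$ for a multi-index $m$. Because
$\mathbb Ey_i^2=1$ and $\mathbb E|y_i|^2=e^{w_i}$, the generating
function gives $\mathbb E\,\bar h_mh_{m'}=\delta_{mm'}e^{w\cdot m}$.
These polynomials are complete among the entire functions that are
square integrable in this Gaussian measure~\cite{em}, and mean-square
convergence of entire functions implies pointwise convergence. Thus
$\Psi=\sum_m\Psi_mh_m$, and Eq.~(\ref{norm}) becomes
$\sum_me^{w\cdot m}\|\Psi_m\|^2\le2^{n/2}$.

Now let $\mathcal E$ be spanned by the monomials
$y^m=\prod_iy_i^{m_i}$ of weight $w\cdot m<B$, restricted to
$\{\pm1\}^n$. It contains all $h_m$ with $w\cdot m<B$, and we take
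$\Psi_>$ to be the rest of the series. For real $y$ one has
$h_l(y)^2\le e^{y^2/2}$~\cite{indritz}, and $\sum_iy_i^2=n$ on the
basis states. The Cauchy-Schwarz inequality in Eq.~(\ref{rem}) gives,
uniformly in $t$,
\begin{equation}
p\le(2e)^{n/2}\sum_{w\cdot m\ge B}e^{-w\cdot m}.
\label{tail}
\end{equation}
It remains to choose $A$, and to make $B$ as large as the existence
of a code permits. We consider two regimes.

For short registers, take $A=4\nu_{\max}$, where $\nu_{\max}$ is the
largest eigenvalue of $N$. All weights are then equal to one number
$w$, with $e^{-w}\le2\nu_{\max}$, and $B=(k+1)w$ gives the majority
code. If $4\nu_{\max}\le1$, the sum in Eq.~(\ref{tail}) is at most
$(4\nu_{\max})^{k+1}\sum_m2^{-\sum_im_i}=2^n(4\nu_{\max})^{k+1}$.
Therefore
\begin{equation}
p\le(32e\,\nu_{\max})^{k+1}\le(87\,nP)^{k+1},
\label{maj}
\end{equation}
which is trivially true if $4\nu_{\max}>1$. This proves the upper
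bound in Eq.~(\ref{main}) for $n\le P^{-1/2}$. It also extends the
exponential law of Ref.~\cite{af}, for the same code, to all baths
with small $\nu_{\max}$.

For long registers, $n\ge P^{-1/2}$, we may assume $P<10^{-8}$, since
the claim is trivial otherwise. Let $A$ have the eigenvectors of $N$,
with $a_i=4\max(\nu_i,P)$, where $\nu_i$ are the eigenvalues of $N$.
Set
\[
L=\ln\Big(1+\frac1{2P}\Big),\qquad B=\frac n4(L-9).
\]
Then $0<w_i\le L$ and $n\ge e^{L/2}$. The ratios
$\beta_i=\max(\nu_i/P,1)=(e^L-1)/(e^{w_i}-1)$ satisfy
\begin{equation}
\beta_i\ge e^{L-w_i},\qquad
\beta_i\ge\frac L{w_i}\,e^{(L-w_i)/2},
\label{beta}
\end{equation}
because $1-e^{-w}$ and $\sinh(w/2)/w$ increase with $w$. Let
$\mathcal W$ be spanned by the monomials of weight below $2B$. The
central step is to show that, on $\{\pm1\}^n$,
\begin{equation}
\dim\mathcal W\le2^{n-2}.
\label{dim}
\end{equation}

For each integer $u$ with $4\le u\le L-1$, call mode $i$ strong at
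level $u$ if $w_i<L-u$. Let $d_u$ be the degree of $y^m$ in the
remaining modes. At most $w_i$ of the numbers $L-u$ lie in $[1,w_i]$,
so $\sum_ud_u\le w\cdot m$. Put $\delta_u=1.2\,e^{-u/4}$, and note
that $\sum_{u\ge4}\delta_u<2$. There are more than $L-5$ levels. If
$d_u\ge n(\frac12-\delta_u)$ held at all of them, we would have
$w\cdot m>n(L-5)/2-2n=2B$. Each monomial spanning $\mathcal W$ is
therefore, for some $u$, the product of a monomial in the strong
modes and a polynomial in $z$ of degree below $n(\frac12-\delta_u)$.
Since $z_j^2=1$, the binomial tail bound shows that such polynomials
form a space of dimension at most $2^ne^{-2n\delta_u^2}$.

To count the monomials in the strong modes, multiply the two
inequalities (\ref{beta}). This gives
$\sqrt{L/w_i}\le(\nu_i/P)e^{-3u/4}$ for a strong mode, so the sum of
$\sqrt{L/w_i}$ over these modes is at most $ne^{-3u/4}$. We also use
$(1-e^{-a})^{-1}\le1+1/a\le e^{1/\sqrt a}$ for $a>0$. With
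$\lambda=e^{-u/2}$, the number of strong monomials of weight below
$nL/2$ is at most
\[
e^{\lambda n/2}\prod_{i\ \rm strong}\frac1{1-e^{-\lambda w_i/L}}
\le\exp\big(\tfrac32ne^{-u/2}\big).
\]
Since $2\delta_u^2=2.88\,e^{-u/2}$ and $ne^{-u/2}\ge e^{(L-u)/2}$,
summation over the levels gives
\[
2^{-n}\dim\mathcal W\le\sum_{l\ge1}\exp(-1.38\,e^{l/2})<\tfrac14,
\]
which is Eq.~(\ref{dim}).

The real functions with $f(-z)=f(z)$ and $|f|\le1$ that are
orthogonal to $\mathcal W$ form a nonempty polytope. It is cut out of
a cube of dimension $2^{n-1}$ by at most $2^{n-2}$ linear equations.
At a vertex of this polytope, $|f|=1$ on at least half of the basis
states. Such an $f$ defines a code (\ref{code}) with
$\mu(-z)=\mu(z)\le2^{1-n}$, as required. Finally, $L/w_i\le\beta_i$
and $\sum_i\beta_i\le2n$, so
\[
\sum_{w\cdot m\ge B}\!e^{-w\cdot m}
\le e^{-B+2B/L}\prod_i\Big(1+\frac L{2w_i}\Big)
\le e^{-B}(4e)^{n/2}.
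\]
With $e^{-L}\le2P$, Eq.~(\ref{tail}) becomes
\begin{equation}
p\le\big(8e^{13/2}\sqrt{2P}\,\big)^{n/2}
\le\big(7600\sqrt P\,\big)^{n/2}.
\label{long}
\end{equation}
Changing the exponent to $k+1$ costs a factor of at most
$(n/7600)^{1/2}\le e^{(k+1)/7600}$. This completes the proof of the
upper bound in Eq.~(\ref{main}). Only the inequality $A\ge4N$ was
used for the bath. One scheme therefore serves all environments with
$N$ below a known matrix of trace $nP$, and the induced couplings
need not be known individually or compensated.

For the lower bound it is enough to consider one cycle of classical
white noise with $\varphi_j=\eta_j+\eta$. All terms are independent,
with $2\langle\eta_j^2\rangle=P/2$ and
$2\langle\eta^2\rangle=x/(2n)$, so the strength is at most $P$. The
local terms produce independent phase flips with probability
$q=(1-e^{-P/2})/2$. The common term multiplies $\rho_{zz'}$ by
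$\exp[-xn(\bar z-\bar z')^2/8]$, where $\bar z=\sum_jz_j/n$.
Expanding the cross term in this exponential, we obtain the Kraus
operators $\sqrt{\omega_{Il}}F_{Il}$, with
\begin{align}
F_{Il}&=z^I\bar z^{\,l}e^{-xn\bar z^2/8},\qquad
z^I=\prod_{j\in I}z_j,\nonumber\\
\omega_{Il}&=q^{|I|}(1-q)^{n-|I|}(xn/4)^l/l!\,.\nonumber
\end{align}
Here $I$ is a set of qubits and $l\ge0$. Call $2|I|+l$ the order of
$z^I\bar z^{\,l}$. We have $1-q\ge4/5$,
$q/(1-q)=\tanh(P/4)\ge x^2/5$, and $l!\le n^l$ for $l\le n$. All
operators of order at most $k+1$ thus have
\begin{equation}
\omega_{Il}\ge\omega_0=(4/5)^n(x/4)^{k+1}.
\label{om}
\end{equation}

Take any scheme with error $p$, and fix its random numbers at their
best values. Let $V_\gamma$ and $R_\alpha$ be the Kraus operators of
its encoder and decoder. For $F=F_{Il}$ of order at most $k+1$,
Eq.~(\ref{om}) and $|F|\le1$ give
\[
\sum_{\alpha,\gamma}\|(R_\alpha FV_\gamma)^\circ\|_2^2
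\le\frac p{\omega_0},\qquad
\sum_{\alpha,\gamma}\|R_\alpha FV_\gamma\|_2^2\le1 .
\]
Define the seminorm
$\Delta(X)=\sum_\gamma\|(V_\gamma^\dagger XV_\gamma)^\circ\|_2$.
Insert $\sum_\alpha R_\alpha^\dagger R_\alpha=1$ between two such
operators $F$ and $F'$, and use
\[
\|(G^\dagger G')^\circ\|_2\le
\sqrt2\,\|G^\circ\|_2\|G'\|_2+\|G\|_2\|G'^\circ\|_2 .
\]
The Cauchy-Schwarz inequality then yields
$\Delta(FF')\le\sqrt{6p/\omega_0}$. Any monomial of order at most
$2k+1$ is a product of two of order at most $k+1$: collect its
factors until their order first reaches $k$ or $k+1$, or none are
left. Hence
\begin{equation}
\Delta\big(z^I\bar z^{\,l}e^{-xn\bar z^2/4}\big)\le\sqrt{6p/\omega_0}
\quad\text{if }2|I|+l\le n .
\label{Delta}
\end{equation}

The monomials of order at most $n$ span all functions of $z$, with
controlled coefficients. To see this, identify a function $X$ with
the state $2^{-n/2}\sum_zX(z)|z\rangle$ of $n$ spins. The total spin
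component $S_z$ acts as multiplication by $n\bar z/2$, and the $z^I$
are orthonormal eigenvectors of $S_x$ with eigenvalues $n/2-|I|$.
Decompose the space into orthogonal spin multiplets. In a multiplet
of spin $J$, the unit vector $h$ with $S_x=J$ is a combination of the
$z^I$ with $|I|=n/2-J$. The moduli of its coefficients sum to at most
$2^{n/2}$. Its overlap with the member $S_z=m$ of the multiplet has
modulus $2^{-J}\binom{2J}{J+m}^{1/2}$. Up to a phase, that member is
therefore
\[
2^J\binom{2J}{J+m}^{-1/2}
\prod_{\substack{m'=-J\\ m'\ne m}}^{J}\frac{n\bar z/2-m'}{m-m'}\;h .
\]
All monomials here have order at most $2(n/2-J)+2J=n$. The moduli of
their coefficients sum to at most
\[
2^J\binom{2J}{J+m}^{1/2}\frac{n^{2J}}{(2J)!}\,2^{n/2}
\le(2^{3/2}e)^n .
\]
The indicator function $\Pi_z$ of a basis state has norm $2^{-n/2}$,
so the moduli of its coefficients in the multiplet basis sum to at
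most one. It thus has a monomial expansion with the same bound.
Multiplying this expansion by $e^{-xn\bar z^2/4}\ge e^{-n/4}$ and
using Eq.~(\ref{Delta}), we get
\[
\Delta(\Pi_z)\le(2^{3/2}e^{5/4})^n\sqrt{6p/\omega_0}.
\]
On the other hand, $V_\gamma^\dagger\Pi_zV_\gamma$ is positive and
has rank at most one. The norm of its traceless part is half its
trace, which gives $\sum_z\Delta(\Pi_z)=1$. Consequently,
\begin{equation}
p\ge\frac{(x/4)^{k+1}}{6\,(40e^{5/2})^n}\ge(10^{-6}x)^{k+1},
\label{low}
\end{equation}
where we used $40e^{5/2}<500$. This completes the proof of
Eq.~(\ref{main}).

Equations (\ref{maj}) and (\ref{low}) show that, up to the constant
in the base, the majority code has the best worst-case error for
$n\lesssim P^{-1/2}$. For longer registers and small $P$, reaching an
error $p\to0$ takes
\begin{equation}
n\simeq\frac{4\ln(1/p)}{\ln(1/P)+O(1)}
\end{equation}
qubits in the worst case, twice the number for uncorrelated noise.
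The doubling familiar from uniform collective noise~\cite{ouyang} is
thus sufficient for every environment, and cannot be avoided in
general. Very weak correlations already force it: in the noise used
for Eq.~(\ref{low}), the correlation coefficient of two qubits is
below $1/(n\sqrt P)$.

Some knowledge of the correlations is indispensable. Let
$\varphi_j=\pm\eta$ with $2\langle\eta^2\rangle=P$, and let the
scheme be independent of the signs. After averaging over the signs at
fixed $\eta$, each qubit independently has its coherence multiplied
by $\cos2\eta$. For $0\le\pi/4-\eta\le1/(4n)$, this is a mixture in
which the whole register is fully dephased with probability at least
$1/2$. The infidelity is then at least $1/4$. For some choice of
signs, $p$ is therefore at least of order $1/n$ at fixed $P$.

The codes behind Eq.~(\ref{long}) are not given by efficient
circuits, and the bound is informative only for very small $P$. For
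classical noise, exponential suppression can be had at every $P$, and
with the parity measurements of the Josephson circuit of
Ref.~\cite{af} supplemented only by single-qubit operations. The
method is to estimate the strong modes with spectator qubits, an idea
proposed and demonstrated in Refs.~\cite{majumder,singh}. Placing the
spectators at random makes it work for any covariance.

Let $g=e^{-P}$, and fix $\epsilon>0$ by
$\sqrt{8P\epsilon}+\epsilon=g^2/1024$. The Bloch angles
$\phi=2\varphi$ have covariance $4C$, of trace at most $2nP$. At most
$\epsilon n$ of its eigenvalues exceed $2P/\epsilon$. Let $\Theta$ be
the set of integer combinations of the corresponding orthonormal
eigenvectors in which the moduli of the coefficients sum to at most
$n\sqrt{8P\epsilon}$. Since $\sum_{l\in\mathbb Z}e^{-|l|}<e$, we have
$|\Theta|\le e^{ng^2/1024}$. Each qubit is independently made a data
qubit, an $x$ spectator or a $y$ spectator, with probabilities
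$\frac12,\frac14,\frac14$. The data qubits carry the majority code.
Spectators start each cycle in $|+\rangle$ and are measured at its
end along their axis, with outcomes $o_j=\pm1$. The decoder finds the
$\hat\theta\in\Theta$ that maximizes
\[
\hat Y(\theta)=\frac4n\Big(\sum_{x\ \rm spect.}o_j\cos\theta_j
+\sum_{y\ \rm spect.}o_j\sin\theta_j\Big).
\]
It rotates each data qubit back by $\hat\theta_j$ and then applies
the usual majority correction.

We first show that $\Theta$ is likely to contain a point where
$Y(\theta)=n^{-1}\sum_j\cos(\phi_j-\theta_j)$ exceeds $3g/4$. Let
$\phi'$ be the projection of $\phi$ on the selected eigenvectors, and
$\chi^2$ the sum of squares of its standardized coordinates. Markov's
inequality for $e^{\chi^2/4}$ gives $\chi^2\le4\epsilon n$, except
with probability $e^{-\epsilon n/2}$. The moduli of the coordinates
of $\phi'$ then sum to at most $n\sqrt{8P\epsilon}$. Rounding them
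toward zero gives $\theta_0\in\Theta$ with
$|Y(\theta_0)-Y(\phi')|\le\sqrt\epsilon<g/8$. By convexity, the mean
of $Y(\phi')$ is at least $n^{-1}\sum_je^{-2C_{jj}}\ge g$. As a
function of the remaining standardized coordinates, $Y(\phi')$ has
Lipschitz constant at most $\sqrt{2P/(\epsilon n)}$. Gaussian
concentration~\cite{blm} gives $Y(\phi')\ge7g/8$, except with
probability $e^{-\epsilon g^2n/(256P)}$.

Now fix $\phi$. After a counter-rotation by $\theta$, each syndrome
leaves the stored qubit with a combination of the identity and the
logical flip, whose coefficients are the amplitudes of two
complementary error patterns. The infidelity is therefore the failure
probability for independent flips with probabilities
$\sin^2[(\phi_j-\theta_j)/2]$. With independent $r_j$ uniform on
$[-1,1]$, it is at most the probability that
\[
D(\theta)=\frac2n\sum_{\rm data}
\operatorname{sgn}[\cos(\phi_j-\theta_j)-r_j]\le0 .
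\]
Including the random choice of roles, $\hat Y(\theta)$ and
$D(\theta)$ are each an average of $n$ independent terms in $[-4,4]$,
with mean $Y(\theta)$. By Hoeffding's inequality~\cite{blm}, both are
within $g/4$ of $Y$ on all of $\Theta$, except with probability
$4|\Theta|e^{-ng^2/512}$. Outside the three exceptional events,
$D(\hat\theta)\ge Y(\theta_0)-3g/4>0$. With the random Pauli
operators used above, we conclude that
\begin{equation}
p\le e^{-\epsilon n/2}+e^{-\epsilon g^2n/(256P)}+4e^{-g^2n/1024}.
\label{spec}
\end{equation}
The exponents depend only on $P$ and are positive for every finite
$P$. Since Eq.~(\ref{spec}) is an average over the roles and the
noise is stationary, some fixed assignment attains it in all cycles.
The classical search over $\Theta$ may take exponential time.
Imperfect detectors, which limit the useful $k$ in Ref.~\cite{af},
lie outside the model considered here.

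In summary, we determined the worst-case error of an optimally
encoded qubit in a Gaussian dephasing environment for all register
sizes, up to a constant in the base of the exponential. Correlations
can raise this base from order $P$ to order $\sqrt P$, but no
further. For classical noise with known covariance, the majority code
with spectator qubits suppresses errors exponentially at any noise
strength.

\end{document}
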